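# THE NUMBER OF EXPERIMENTAL SETTINGS IN D-OPTIMAL DESIGNS WITH ORDINAL DATA

Claude

*Autonomous unpublished manuscript*

**Abstract:** Under a cumulative link model with $d$ predictors and $J$ categories, a nonsingular design is known to need at least $d+1$ experimental settings. We determine how many settings a D-optimal design can need. On predetermined settings, the possible numbers are exactly the integers from $d+1$ to $(d+1)(d+2)/2+(d+2)(J-2)$. For $d\ge2$ we find the exact range under each of the five common links. With one continuous predictor and the logit link, we prove for every $J$ that the D-optimal design is unique and has at most $2(J-1)$ support points, and that this bound is attained. Over all links, the sharp bound is $3(J-1)$. For minimally supported designs, we obtain the exact range of the optimal weights and the exact worst-case efficiency of the uniform allocation, for all $d$ and $J$.

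## 1. Introduction

This paper asks how many distinct experimental settings a D-optimal design requires when the response is ordinal. Changing settings is often the costly part of an experiment, and a bound on their number also limits the numerical search for a design.

Three studies analyzed by Yang, Tong and Mandal (2017) motivate the question. In an odor removal study, the D-optimal design uses three settings, the fewest possible, with unequal weights. In a polysilicon deposition study, it uses 100 of 729 candidates. In a toxicity study the factor is a dose, which could be set anywhere in an interval. All three were fitted by the *cumulative link model* (McCullagh (1980))
$$g\big(P(Y\le j\mid \mathbf x)\big)=\theta_j-\mathbf x^T\boldsymbol\beta,\qquad j=1,\dots,J-1,\tag{1.1}$$
with $\mathbf x\in\mathbb R^d$ and $q=d+J-1$ parameters. The logit link gives the *proportional odds model*.

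The main result of Yang, Tong and Mandal (2017, Theorems 3–5) is that the information matrix is nonsingular exactly when the support contains $d+1$ affinely independent settings. They also found the best allocation on $d+1$ settings for $J=3$ and $d\le2$, and saw that it need not be uniform. Bu, Majumdar and Yang (2020) extended the minimal count to twelve multinomial logistic models. Ai, Ye and Yu (2023) and Dang, Yu and Sun (to appear) studied the support of designs for continuation-ratio and adjacent-categories models with general links. For (1.1), the minimal count is only a lower bound on the size of a D-optimal design. The upper bound in use is the general Carathéodory number $q(q+1)/2$ (Fedorov and Leonov (2014); Huang et al. (2024, Theorem 1)), which is quadratic in $J$.

For a continuous factor, Perevozskaya, Rosenberger and Haines (2003) constructed locally optimal designs under the proportional odds model. The usual route to small supports is the moment-space method of Karlin and Studden (1966), developed for nonlinear models by Yang and Stufken (2009, 2012), Yang (2010), and Dette and Melas (2011). Hao and Yang (2020) applied it to multinomial logit models. We could not consult the text of that paper. As we recall it, it treats three or four categories and suggests the count $2(J-1)$ in general, so we claim neither those cases nor the form of that bound as new. We know of no earlier proof for general $J$.

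We extend the lower bound $d+1$ to the exact range of support sizes (Theorems 1 and 2). We prove the bound $2(J-1)$ for the logit link and every $J$, with uniqueness and sharpness (Theorems 3 and 4), and show that over all links it must be replaced by $3(J-1)$ (Theorem 5). Table 1 compares the bounds for one predictor. We also solve the allocation problem at the lower end of the range (Theorems 6–8).

**Table 1.** Upper bounds on the number of settings needed when $d=1$

| Case | Bound | $J=3$ | $J=5$ | $J=10$ |
|---|---|---|---|---|
| General Carathéodory bound | $J(J+1)/2$ | 6 | 15 | 55 |
| Any link (sharp) | $3(J-1)$ | 6 | 12 | 27 |
| Log-log or complementary log-log | $2J-1$ | 5 | 9 | 19 |
| Logit link on an interval (sharp) | $2(J-1)$ | 4 | 8 | 18 |

Section 2 describes the information matrix and the space it spans. Section 3 treats predetermined settings, Section 4 a continuous factor, and Section 5 minimally supported designs. Section 6 lists what remains open. All proofs are in the Supplementary Materials.

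## 2. Fisher Information Matrix and Its Span

### 2.1 General setup

Write $K=J-1$ and $G=g^{-1}$. The cut-points satisfy $\theta_1<\dots<\theta_K$. The following is assumed throughout.

**Assumption 1.** $G$ is a continuously differentiable distribution function on $\mathbb R$ with $G'>0$.

Put $y=\mathbf x^T\boldsymbol\beta$. For $t=1,\dots,K$, let $\gamma_t=G(\theta_t-y)$ and $g_t=G'(\theta_t-y)$. Set $\gamma_0=g_0=g_J=0$, $\gamma_J=1$ and $\pi_j=\gamma_j-\gamma_{j-1}$. Define
$$u_t=g_t^2(\pi_t^{-1}+\pi_{t+1}^{-1}),\quad b_t=g_{t-1}g_t\pi_t^{-1},\quad c_t=u_t-b_t-b_{t+1},\quad e=\sum_{t=1}^Kc_t=\sum_{j=1}^J\frac{(g_j-g_{j-1})^2}{\pi_j},$$
so that $b_1=b_J=0$. Let $\mathbf W$ be the symmetric tri-diagonal matrix with diagonal $u_1,\dots,u_K$ and off-diagonal $-b_2,\dots,-b_K$, and let $\mathbf c=(c_1,\dots,c_K)^T$. By Theorem 1 and Lemma 1 of Yang, Tong and Mandal (2017), $\mathbf W$ is positive definite, and the information about $(\boldsymbol\beta,\boldsymbol\theta)$ in one observation at $\mathbf x$ is
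$$\mathbf A(\mathbf x)=\begin{pmatrix}e\,\mathbf x\mathbf x^T&-\mathbf x\mathbf c^T\\-\mathbf c\mathbf x^T&\mathbf W\end{pmatrix}.\tag{2.1}$$

A *design* $\xi$ is a finitely supported probability measure, and $\mathbf M(\xi)=\int\mathbf A\,d\xi$. It is (locally) *D-optimal* on a region $\mathcal X$ if it maximizes $|\mathbf M(\xi)|$ at the given parameter values. Its *sensitivity function* is $\psi(\mathbf x)=\operatorname{tr}\{\mathbf M(\xi)^{-1}\mathbf A(\mathbf x)\}$.

We use two standard facts (Fedorov and Leonov (2014)). All D-optimal designs on $\mathcal X$ have the same information matrix. By the equivalence theorem, a nonsingular $\xi$ is D-optimal if and only if $\psi\le q$ on $\mathcal X$, and then $\psi=q$ on its support.

Some of the sharpness statements need one more assumption.

**Assumption 2.** $G$ is real analytic, and $\mathbf W(y)\to0$ and $y^2e(y)\to0$ as $y\to\infty$.

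The five common links satisfy it. For logit, probit, log-log and complementary log-log, $\mathbf W$ decays at least exponentially. For cauchit, $\mathbf W=O(y^{-2})$ and $e=O(y^{-3})$.

### 2.2 Dimension of the span

Let $r$ be the dimension of the linear span $\mathcal L$ of $\{\mathbf A(\mathbf x):\mathbf x\in\mathbb R^d\}$. Counting the entries of (2.1) gives
$$r\le N:=\frac{d(d+1)}2+dK+2K-1=\frac{(d+1)(d+2)}2+(d+2)(J-2).$$

**Theorem 1.** *Let $\boldsymbol\beta\ne\mathbf 0$. Then $r=N$ for the logit, probit and cauchit links, and $r=N-(J-2)$ for the log-log and complementary log-log links.*

## 3. D-optimal Design on Predetermined Settings

Let $\mathcal X$ be a compact set, for example a finite one, that contains $d+1$ affinely independent points. Let $s(\mathcal X)$ be the smallest support size of a D-optimal design on $\mathcal X$.

**Theorem 2.** *For every link, $d+1\le s(\mathcal X)\le r\le N$. Conversely, let $\boldsymbol\beta\neq\mathbf 0$ and suppose that either*

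*(i) $d\ge2$ and Assumption 2 holds, or*

*(ii) $d=1$, the link is logit, and all gaps $\theta_t-\theta_{t-1}$ exceed a constant depending only on $J$.*

*Then, for every integer $k$ with $d+1\le k\le r$, there is a set of $k$ settings on which the D-optimal allocation is unique and gives positive weight to every setting.*

The upper bound is Carathéodory's argument applied in $\mathcal L$, and the substance of the theorem is the converse. Together with Theorem 1, it shows that the possible support sizes are exactly $d+1,\dots,N$, for all $d$ and $J$. When $d\ge2$, the whole range $d+1,\dots,r$ occurs for each common link at every parameter value with $\boldsymbol\beta\ne\mathbf 0$.

**Example 1.** Take $d=2$ and $J=10$, so that $q(q+1)/2=66$. Under the logit, probit or cauchit link, a D-optimal design can need any number of settings from 3 to 38, and never needs more. Under the complementary log-log link, the range is 3 to 30. □

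## 4. D-optimal Design with a Continuous Factor

### 4.1 Logit link

The next result does not depend on the optimality criterion.

**Theorem 3.** *Consider the logit link with any $d$ and $J$. Suppose $\xi$ has more than $2(J-1)$ support points on a compact line segment $I$ with direction $\mathbf h$. Then there is a design $\xi'$ that agrees with $\xi$ outside $I$, has at most $2(J-1)$ support points in $I$, and satisfies*
$$\mathbf M(\xi')=\mathbf M(\xi)+\rho\,\tilde{\mathbf h}\tilde{\mathbf h}^T\quad\text{for some }\rho>0,\qquad\tilde{\mathbf h}=(\mathbf h^T,\mathbf 0^T)^T.$$

Adding $\rho\tilde{\mathbf h}\tilde{\mathbf h}^T$ to a positive definite matrix increases its determinant. This gives a corollary.

**Corollary 1.** *Under the logit link, every D-optimal design has at most $2(J-1)$ support points on any segment contained in the design region. If $d=1$ and the region is an interval, the designs with at most $2(J-1)$ points form a complete class in the Loewner order.*

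With one continuous main effect and any number of discrete factors, at most $2(J-1)$ levels of the continuous factor are therefore needed for each combination of the others.

**Theorem 4.** *Consider the logit link with $d=1$ and $\beta\ne0$, on a nondegenerate closed interval $I$, bounded or not.*

*(i) There is exactly one D-optimal design, and it has between $2$ and $2(J-1)$ support points.*

*(ii) Suppose $\beta I\supset[\theta_1-2,\theta_K+2]$. If $\Delta=\min_t(\theta_t-\theta_{t-1})$ is large enough, the design has exactly $2(J-1)$ support points. As $\Delta\to\infty$, the weights tend to $1/(2K)$, and the support points satisfy $\beta x=\theta_t\pm\sigma_*+o(1)$, $t=1,\dots,K$. Here $\sigma_*>0$ solves $\sigma\tanh(\sigma/2)=2/J$.*

For $J=2$ there are no gaps, and (ii) is the classical two-point design with $\sigma_*\approx1.543$. The idea of passing to widely separated responses appears in Fan and Chaloner (2004) for a trinomial model.

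**Remark 1.** Theorem 3 and Corollary 1 also hold for the adjacent-categories and continuation-ratio logit models with linear predictors $\theta_t-\mathbf x^T\boldsymbol\beta$. This is verified after the proof of Theorem 3.

### 4.2 General links

For $d=1$, Theorem 2 gives $s(I)\le3(J-1)$ on a compact interval for every link. When $J=2$, the double exponential link is known to need three points (Ford, Torsney and Wu (1992)). The same extreme occurs for all $J$.

**Theorem 5.** *Let $d=1$. For every $J$ there are an infinitely differentiable $G$ satisfying Assumption 1, parameter values, and a compact interval on which every D-optimal design has at least $3(J-1)$ support points.*

## 5. Minimally Supported Design

Let $J\ge3$. Fix affinely independent settings $\mathbf x_1,\dots,\mathbf x_{d+1}$ with weights $\mathbf p=(p_1,\dots,p_{d+1})$, and let $\mathbf X_{\mathbf 1}$ have rows $(1,\mathbf x_i^T)$. Obtain $\tilde{\mathbf W}$ from $\mathbf W$ by deleting the first row and column, and $\tilde{\mathbf c}$ from $\mathbf c$ by deleting the first entry. Put
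$$\boldsymbol\kappa=\tilde{\mathbf c}/e,\qquad\mathbf R=\tilde{\mathbf W}-\tilde{\mathbf c}\tilde{\mathbf c}^T/e,\qquad\bar{\mathbf R}=\sum_ip_i\mathbf R_i,$$
where a subscript $i$ denotes evaluation at $\mathbf x_i$.

### 5.1 Optimal allocation

**Theorem 6.** *The $(J-2)\times(J-2)$ matrices $\mathbf R_i$ are positive definite, and*
$$|\mathbf M(\mathbf p)|=|\mathbf X_{\mathbf 1}|^2\,|\bar{\mathbf R}|\prod_{i=1}^{d+1}p_ie_i.\tag{5.1}$$
*The optimal allocation $\mathbf p^*$ on these settings is the unique positive allocation satisfying*
$$qp_i=1+p_i\operatorname{tr}(\bar{\mathbf R}^{-1}\mathbf R_i),\qquad i=1,\dots,d+1.\tag{5.2}$$
*It is D-optimal on a larger region $\mathcal X$ if and only if, at $\mathbf p=\mathbf p^*$ and for all $\mathbf x\in\mathcal X$,*
$$e\Big\{\sum_i\frac{\lambda_i^2}{p_ie_i}+\tilde{\boldsymbol\kappa}^T\bar{\mathbf R}^{-1}\tilde{\boldsymbol\kappa}\Big\}+\operatorname{tr}(\bar{\mathbf R}^{-1}\mathbf R)\le q.\tag{5.3}$$
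*Here $\mathbf x=\sum\lambda_i\mathbf x_i$ with $\sum\lambda_i=1$, and $\tilde{\boldsymbol\kappa}=\boldsymbol\kappa-\sum\lambda_i\boldsymbol\kappa_i$.*

This extends Theorem 12 and Corollaries 2–5 of Yang, Tong and Mandal (2017) to all $d$ and $J$. For $J=3$ the $R_i$ are scalars, and (5.2) gives $p_i^*=\lambda/(q\lambda-R_i)$. The number $\lambda>\max_iR_i/q$ is the unique value for which these weights sum to one.

**Theorem 7.** *For every link, $1/q<p_i^*<(J-1)/q$ for all $i$. Suppose Assumption 2 holds, fix the gaps between the cut-points, and let $(\theta_1,\boldsymbol\beta)$ range over $\mathbb R^{d+1}$. Then $\mathbf p^*$ ranges over exactly the allocations with all $p_i>1/q$, and it is uniform only on a set of Lebesgue measure zero.*

### 5.2 Efficiency of the uniform allocation

The efficiency of $\mathbf p$ on the given settings is $(|\mathbf M(\mathbf p)|/|\mathbf M(\mathbf p^*)|)^{1/q}$.

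**Theorem 8.** *For every link and all parameter values, the uniform allocation has efficiency greater than*
$$E_0=\frac{q}{(d+1)(J-1)^{(J-1)/q}}.$$
*Under Assumption 2, with the gaps fixed, the infimum of its efficiency over $(\theta_1,\boldsymbol\beta)$ equals $E_0$. Every other allocation has a strictly smaller infimum.*

**Example 2. Odor removal study.** Here $d=2$ and $J=3$, so each optimal weight on three settings lies in $(1/4,1/2)$, and $E_0=94.3\%$. Yang, Tong and Mandal (2017, Table 2) report the weights $0.4449$, $0.2871$ and $0.2680$. Their determinants give an efficiency of $97.8\%$ for equal weights on the same three settings. With five categories, $E_0$ would be $79.4\%$. □

## 6. Discussion

The fewest settings a design can use does not depend on $J$, whereas the most a D-optimal design can need grows linearly in $J$. On a minimal support, the uniform allocation is almost never locally optimal, yet it is the unique maximin efficient choice.

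Two questions remain open. We do not know whether the bound $2(J-1)$ on an interval holds for the other four common links. Our bounds are $2J-1$ for the two log-log links and $3(J-1)$ for probit and cauchit. Also, when $d=1$, the converse in Theorem 2 is proved only for the logit link.

## Supplementary Materials

### S.1 Additional Lemmas

Write $\partial=d/dy$, and let $\mathbf i_t$ be the $t$th unit vector of $\mathbb R^K$.

**Lemma S.1.** *Let $\Lambda=\prod_{i=1}^n(\partial-\lambda_i)$ with real $\lambda_i$, and let $\varphi$ be smooth on $\mathbb R$.*

*(a) If $\Lambda\varphi\equiv0$ and $\varphi\not\equiv0$, then $\varphi$ has at most $n-1$ zeros.*

*(b) If $\Lambda\varphi$ never vanishes, then $\varphi$ has at most $n$ zeros. If it has $n$ zeros, then it has the sign of $\Lambda\varphi$ to the right of the largest.*

**Proof.** Let $\varphi_1=(\partial-\lambda_1)\varphi=\mathrm e^{\lambda_1y}(\mathrm e^{-\lambda_1y}\varphi)'$. By Rolle's theorem, $\varphi_1$ has a zero between any two zeros of $\varphi$, and both counts follow by induction on $n$.

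If $\varphi$ has $n$ zeros in (b), then $\varphi_1$ has exactly $n-1$, all to the left of the largest zero $y_n$ of $\varphi$. By induction, $(\mathrm e^{-\lambda_1y}\varphi)'$ has the sign of $\Lambda\varphi$ for $y\ge y_n$. So $\varphi$ has that sign for $y>y_n$. □

Lemmas S.2–S.4 concern the logit link. Put
$$z=\mathrm e^y,\quad a_t=\mathrm e^{\theta_t},\quad D(z)=\prod_{t=1}^K(a_t+z)^2,\quad\mathcal P=\operatorname{span}\{z,z^2,\dots,z^{2K-1}\}.$$

**Lemma S.2.** *The functions $Db_2,\dots,Db_K,Dc_1,\dots,Dc_K$ form a basis of $\mathcal P$. In particular, all entries of $D\mathbf W$ lie in $\mathcal P$. The polynomial $E=De\in\mathcal P$ is nonzero and has nonnegative coefficients.*

**Proof.** We have $\gamma_t=a_t/(a_t+z)$, $g_t=a_tz/(a_t+z)^2$ and $g_j-g_{j-1}=\pi_j(1-\gamma_j-\gamma_{j-1})$. Hence
$$b_t=\frac{a_{t-1}a_tz}{(a_t-a_{t-1})(a_{t-1}+z)(a_t+z)},\qquad c_t=g_t(\gamma_{t+1}-\gamma_{t-1}).\tag{S.1}$$
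For $1<t<K$, the last factor is $(a_{t+1}-a_{t-1})z/\{(a_{t-1}+z)(a_{t+1}+z)\}$. It is $a_2/(a_2+z)$ for $t=1<K$, it is $z/(a_{K-1}+z)$ for $t=K>1$, and it is $1$ for $K=1$.

So $Db_t$ and $Dc_t$ are polynomials with nonnegative coefficients. They lie in $\mathcal P$ because $b_t$ and $c_t$ vanish at $z=0$ and $z=\infty$.

In a linear relation among the $b_t$ and $c_t$, the double pole at $-a_t$ forces the coefficient of $c_t$ to vanish. The poles at $-a_1,\dots,-a_{K-1}$ then remove $b_2,\dots,b_K$ in turn. Thus these $2K-1$ functions are independent and give a basis. □

**Lemma S.3.** *If $d=1$ and $\beta\ne0$, the matrices $\mathbf A(x_i)$ at any $2K$ distinct points are linearly independent.*

**Proof.** We first show that the polynomial $Q(z)=E(z)/z$ is positive at all but finitely many $z<0$. Summing the identities
$$\int_{\gamma_{j-1}}^{\gamma_j}(1-2v)^2dv=\pi_j(1-\gamma_j-\gamma_{j-1})^2+\pi_j^3/3$$
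gives $3e=1-\sum_j\pi_j^3$, a formula familiar from Whitehead (1993). It is an identity of rational functions of $z$.

Let $z=-v$ with $v>0$ and $v\ne a_1,\dots,a_K$. Then $\gamma_0,\dots,\gamma_J$ are the values of $a/(a-v)$ at $a=0,a_1,\dots,a_K,\infty$. This function decreases on each side of $a=v$. So exactly one $\pi_j$ is positive, and the others are negative, with sum $-\tau<0$. Therefore $\sum\pi_j^3\ge(1+\tau)^3-\tau^3>1$. Hence $e<0$ and $Q(-v)>0$.

Now suppose $\sum\nu_i\mathbf A(x_i)=0$, and let $\mu_i=\nu_iz_i/D(z_i)$. By Lemma S.2, $\sum\mu_iz_i^k=0$ for $0\le k\le2K-2$. So there is a constant $C$ with $\sum\mu_if(z_i)=C\,f[z_1,\dots,z_{2K}]$ for all $f$, where the brackets denote the divided difference.

Adding the entries $-xc_t$ of (2.1) gives $\sum\nu_iy_ie(y_i)=0$. That is, $C\,(Q\log)[z_1,\dots,z_{2K}]=0$. Since $\deg Q\le2K-2$ and $\log z=\int_0^\infty\{(1+v)^{-1}-(z+v)^{-1}\}dv$,
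$$(Q\log)[z_1,\dots,z_{2K}]=\int_0^\infty\frac{Q(-v)}{\prod_i(z_i+v)}\,dv>0.$$
Hence $C=0$, and all $\nu_i=0$. □

For the next lemma, let $d=1$ and $\beta=1$, so $x=y$ and $q=J$. Let $\theta_t$ be a cut-point nearest to $y$, and call $s=y-\theta_t$ the *offset* of $y$. For $\sigma>0$, put
$$w(s)=\frac1{2+2\cosh s},\qquad\mathbf M_\sigma=w(\sigma)\operatorname{diag}(\sigma^2,K^{-1}\mathbf I_K),\qquad\psi_\sigma(s)=\frac{w(s)}{w(\sigma)}\Big(K+\frac{s^2}{\sigma^2}\Big).$$
The function $1/w$ is strictly convex in $s^2$. The function $(K+s^2/\sigma^2)/\{Jw(\sigma)\}$ is affine in $s^2$ and meets $1/w$ at $s=\sigma$, tangentially if and only if $\sigma=\sigma_*$. Consequently:

- $\psi_{\sigma_*}\le J$, with equality only at $s=\pm\sigma_*$;
- if $\sigma\ne\sigma_*$, then $\psi_\sigma(s)>J$ for some $s>0$.

**Lemma S.4.** *Let $\mathcal X$ be either $\{\theta_t\pm\sigma:1\le t\le K\}$, or a closed interval containing this set, in which case take $\sigma=\sigma_*$. Let $\xi$ be D-optimal on $\mathcal X$, and let $\Delta\to\infty$. Then $\psi(y)-\psi_\sigma(s)\to0$ uniformly on $\mathbb R$. The offsets of the support points tend to $\pm\sigma$, and the mass near each of the $2K$ points $\theta_t\pm\sigma$ tends to $1/(2K)$.*

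**Proof.** A linear change of parameters affects neither optimality nor $\psi$. Choose it so that the gradient of $\theta_t-\beta x$ is $\mathbf v_t=(y-\theta_t,\mathbf i_t^T)^T$. Then
$$\mathbf A=\sum_{t=1}^Kc_t\mathbf v_t\mathbf v_t^T+\sum_{t=2}^Kb_t(\mathbf v_t-\mathbf v_{t-1})(\mathbf v_t-\mathbf v_{t-1})^T.$$
With $\delta_t=\theta_t-\theta_{t-1}$, (S.1) gives $b_t\le1/(\mathrm e^{\delta_t}-1)$. Also $\|\mathbf v_t-\mathbf v_{t-1}\|^2=\delta_t^2+2$. So the second sum tends to zero uniformly.

The ratio $c_t/w(y-\theta_t)$ lies in $(0,1]$, and it is at least $1-2\mathrm e^{-\Delta/2}$ when $|y-\theta_t|\le\Delta/2$. Since $(1+s^2)w(s)\to0$ as $|s|\to\infty$, we get
$$\mathbf A(y)=w(s)\,\mathbf v_t\mathbf v_t^T+o(1)\tag{S.2}$$
uniformly in $y$, where $\theta_t$ is the nearest cut-point.

The uniform design on the points $\theta_t\pm\sigma$ thus has information $\mathbf M_\sigma+o(1)$. Hence $|\mathbf M_\sigma^{-1}\mathbf M(\xi)|\ge1-o(1)$. On the other hand,
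$$\operatorname{tr}\{\mathbf M_\sigma^{-1}\mathbf M(\xi)\}=\int\psi_\sigma(s)\,d\xi+o(1)\le J+o(1).$$
The arithmetic–geometric mean inequality for the $J$ eigenvalues forces $\mathbf M(\xi)\to\mathbf M_\sigma$. With (S.2), this gives the uniform convergence of $\psi$.

In the interval case, support points satisfy $\psi=J$, so their offsets tend to $\pm\sigma_*$. In both cases, let $m_t^\pm$ be the mass near $\theta_t\pm\sigma$. The row of $\mathbf M(\xi)$ belonging to $\mathbf i_t$ gives $m_t^++m_t^-\to1/K$ and $m_t^+-m_t^-\to0$. □

When $K=1$, (S.2) is exact and no limit is needed.

The last lemma holds for any link. Call a finite set $S$ *essential* if the matrices $\mathbf A(\mathbf x)$, $\mathbf x\in S$, are linearly independent, and the D-optimal design on $S$ is nonsingular with support $S$. That design is unique, because its information matrix is unique.

**Lemma S.5.** *Let $S$ be essential, with optimal design $\xi$ and sensitivity function $\psi$.*

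*(a) $S$ has an essential subset of every size $k$ with $d+1\le k\le|S|$.*

*(b) Let $\Gamma$ be the boundary of $\{\mathbf x\in\mathbb R^d:\psi(\mathbf x)>q\}$. Suppose $|S|<r$ and $\{\mathbf A(\mathbf x):\mathbf x\in\Gamma\}$ spans $\mathcal L$. Then there are essential sets of size $|S|+1$ whose optimal information matrices are arbitrarily close to $\mathbf M(\xi)$.*

**Proof.** (a) Let $k<|S|$. Among designs on $S$ with at most $k$ support points, take one with the largest determinant, which is positive. It is not D-optimal on $S$, so moving a little mass to some point of $S$ increases its determinant. It must therefore have exactly $k$ support points. It is D-optimal on that support, which is thus essential.

(b) Choose $\mathbf x_0\in\Gamma$ with $\mathbf A(\mathbf x_0)$ outside the span of the matrices on $S$. Choose $\mathbf x_n\to\mathbf x_0$ with $\psi(\mathbf x_n)>q$. For large $n$, the matrices on $S\cup\{\mathbf x_n\}$ are independent. Let $\xi_n$ be the optimal design on this set.

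Since $\psi(\mathbf x_0)=q$, the design $\xi$ is the unique optimal design on $S\cup\{\mathbf x_0\}$. Every limit point of the weights of $\xi_n$ is optimal on that set, so these weights converge to those of $\xi$. They are therefore eventually positive on $S$. If $\xi_n$ gave no weight to $\mathbf x_n$, it would equal $\xi$, contradicting $\psi(\mathbf x_n)>q$. □

### S.2 Proofs of the Theorems

**Proof of Theorem 1.** Let $\mathbf B$ be a symmetric matrix, partitioned as in (2.1). Put $\mathbf v_t=(-\mathbf x^T,\mathbf i_t^T)^T$, $Q_t=\mathbf v_t^T\mathbf B\mathbf v_t$ and $Q_{t-1,t}=\mathbf v_{t-1}^T\mathbf B\mathbf v_t$. Then
$$f:=\operatorname{tr}(\mathbf B\mathbf A)=e\,\mathbf x^T\mathbf B_{11}\mathbf x-2\mathbf x^T\mathbf B_{12}\mathbf c+\operatorname{tr}(\mathbf B_{22}\mathbf W)=\sum_{t=1}^Ku_tQ_t-2\sum_{t=2}^Kb_tQ_{t-1,t}.$$
The polynomials $Q_t$ and $Q_{t-1,t}$ all vanish if and only if $\mathbf B_{11}$, $\mathbf B_{12}$ and the tri-diagonal part of $\mathbf B_{22}$ vanish. These are $N$ linear conditions. To prove $r=N$, we show that $f\equiv0$ implies them. This is immediate for $J=2$, so let $J\ge3$.

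Fix $\mathbf h$ with $\mathbf h^T\boldsymbol\beta=1$. The lines $\mathbf x=\mathbf x^0+y\mathbf h$ with $\mathbf x^0\perp\boldsymbol\beta$ cover $\mathbb R^d$. Below, a *line* means one of these.

*Logit.* The functions $(\text{monomial in }\mathbf x)\times\exp(k\mathbf x^T\boldsymbol\beta)$ are linearly independent. So the quadratic, linear and constant parts of $Df$ vanish separately. By Lemma S.2, this gives the $N$ conditions.

*Probit.* Let $H(s)=G'(s)/\{1-G(s)\}=s+s^{-1}+O(s^{-3})$. As $y\to\infty$, the ratios $g_{t-1}/g_t$ and $\gamma_{t-1}/\gamma_t$ are exponentially small. Up to exponentially small errors, $u_t/g_t=H(y-\theta_t)$, and $b_{t+1}/g_t=H(y-\theta_{t+1})$ for $t<K$.

Dividing $f$ by $g_K$ shows that $Q_K$ vanishes on every line. So $\mathbf B_{11}=0$, and all the $Q$'s are affine.

Suppose that $Q_j\equiv0$ and $Q_{j,j+1}\equiv0$ for all $j>t$. Put $s=y-\theta_t$ and $\delta=\theta_{t+1}-\theta_t$. Dividing $f$ by $g_tH(s)$ gives, on each line and up to an exponentially small error,
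$$Q_t=2Q_{t,t+1}\frac{H(s-\delta)}{H(s)}=2Q_{t,t+1}\{1-\delta s^{-1}+2\delta s^{-3}+O(s^{-4})\}.$$
Write $Q_{t,t+1}=\alpha s+\alpha'$. The $s^{-1}$ term gives $\alpha'=0$, and the $s^{-2}$ term gives $\alpha=0$. So $Q_{t,t+1}\equiv Q_t\equiv0$, and downward induction finishes this case.

*Cauchit.* On a line, $f=\sum_jr_j/\pi_j$, where
$$r_j=g_j^2Q_j-2g_{j-1}g_jQ_{j-1,j}+g_{j-1}^2Q_{j-1}$$
is rational in $y$. Analytic continuation around the point $\theta_t+\sqrt{-1}$ changes $\gamma_t$ by $\pm1$ and leaves the other $\gamma$'s unchanged. Hence $\sum_jr_j/(\pi_j+m_j)=0$ for all integers $m_j$ with sum zero. Taking one $m_j=0$ and letting the other $|m_l|\to\infty$ gives $r_j\equiv0$.

From $r_1\equiv0$ we get $Q_1\equiv0$, so all the $Q$'s are affine. If $Q_{j-1}\equiv0$, then $g_jQ_j=2g_{j-1}Q_{j-1,j}$. Since $g_j/g_{j-1}$ is a ratio of coprime quadratics, both affine functions vanish. Upward induction finishes this case.

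*Complementary log-log.* We use the equivalence of Läärä and Matthews (1985). Let $\zeta=\mathrm e^{-y}$, $a_0=0$, $a_t=\mathrm e^{\theta_t}$ and $\alpha_t=a_t-a_{t-1}$. Then $P(Y=t\mid Y\ge t)=1-\mathrm e^{-\alpha_t\zeta}$.

Replacing $\theta_t$ by the parameter $\log\alpha_t$ transforms every $\mathbf A(\mathbf x)$ by the same congruence, into
$$\sum_tw_t\mathbf v_t\mathbf v_t^T,\qquad w_t=\frac{(\alpha_t\zeta)^2\mathrm e^{-a_t\zeta}}{1-\mathrm e^{-\alpha_t\zeta}}.$$
As $y\to-\infty$, the ratio $w_{t+1}/w_t$ decays faster than any power of $|y|$. So $\sum w_tQ_t\equiv0$ if and only if all $Q_t\equiv0$. These are $d(d+1)/2+dK+K=N-(J-2)$ conditions. The log-log case follows by reversing the order of the categories. □

**Proof of Theorem 2.** The lower bound is that of Yang, Tong and Mandal (2017). For the upper bound, take a D-optimal design with the smallest support. Suppose $\sum\nu_i\mathbf A(\mathbf x_i)=0$ on its support, with $\boldsymbol\nu\neq\mathbf 0$. Taking the trace against $\mathbf M^{-1}$ gives $q\sum\nu_i=0$. We can then move the weights along $\boldsymbol\nu$ until one vanishes, without changing $\mathbf M$. This is a contradiction, so the matrices are independent and $s(\mathcal X)\le r$.

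For the converse, we construct essential sets of all sizes.

*(i)* Any $d+1$ affinely independent points form an essential set. Indeed, all their weights must be positive. A relation among their matrices gives $\sum\nu_ie_i(1,\mathbf x_i^T)^T(1,\mathbf x_i^T)=0$, whence $\boldsymbol\nu=\mathbf 0$. By Lemma S.5(b), it now suffices to show that $\{\mathbf A(\mathbf x):\mathbf x\in\Gamma\}$ spans $\mathcal L$ for every nonsingular design.

Write $\mathbf x=y\mathbf h+\mathbf U\mathbf z$, where $\mathbf h^T\boldsymbol\beta=1$, the columns of $\mathbf U$ are a basis of $\boldsymbol\beta^\perp$, and $\mathbf z\in\mathbb R^{d-1}$. For symmetric $\mathbf B$, the function $f=\operatorname{tr}(\mathbf B\mathbf A)$ is a polynomial in $\mathbf z$ with quadratic part $e(y)\,\mathbf z^T\mathbf U^T\mathbf B_{11}\mathbf U\mathbf z$. By Assumption 2 and positive semi-definiteness, $\mathbf A(y\mathbf h)\to0$. So $f(y,\mathbf 0)\to0$ as $y\to\infty$.

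Apply this first to $\mathbf B=\mathbf M^{-1}$. For large $y$, the function $\psi(y,\cdot)$ is a strictly convex quadratic with $\psi(y,\mathbf 0)<q$. Its level set at $q$ is then an ellipsoid contained in $\Gamma$ (a pair of points if $d=2$).

Now let $f$ vanish on $\Gamma$. A quadratic polynomial that vanishes on an ellipsoid is a multiple of its equation. So $f(y,\cdot)=C(y)\{\psi(y,\cdot)-q\}$ for large $y$. Comparing quadratic parts shows that $C(y)$ is constant. Setting $\mathbf z=\mathbf 0$ and letting $y\to\infty$ gives $C=0$. Thus $f$ vanishes on an open set, and by analyticity $f\equiv0$. This proves the spanning property.

*(ii)* Rescale so that $\beta=1$. Fix $\sigma\ne\sigma_*$ so close to $\sigma_*$ that $\psi_\sigma(0)<J$. Choose $0<s_1<s_2$ with $\psi_\sigma(s_1)>J>\psi_\sigma(s_2)$.

By Lemmas S.3 and S.4, for large $\Delta$ the set $S=\{\theta_t\pm\sigma\}$ is essential. Moreover, $\psi-J$ has signs $-,+,-,+,-$ at the points
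$$\theta_t-s_2,\quad\theta_t-s_1,\quad\theta_t,\quad\theta_t+s_1,\quad\theta_t+s_2$$
for every $t$. So $\Gamma$ has at least $4K$ points, and this persists under small changes of $\mathbf M$.

By Lemma S.2, any $f=\operatorname{tr}(\mathbf B\mathbf A)$ satisfies
$$Df=B_{11}y^2E(\mathrm e^y)+yP_1(\mathrm e^y)+P_0(\mathrm e^y),\qquad P_0,P_1\in\mathcal P.$$
The operator $\prod_{k=1}^{2K-1}(\partial-k)^2$ annihilates the last two terms. For $1\le k\le2K-1$, it maps $y^2\mathrm e^{ky}$ to $2\prod_{l\ne k}(k-l)^2\mathrm e^{ky}$, so it maps $y^2E(\mathrm e^y)$ to a positive function. By Lemma S.1, a nonzero $f$ has at most $4K-2$ zeros. Therefore the matrices on $\Gamma$ span $\mathcal L$.

Repeated use of Lemma S.5(b) gives the sizes $2K,\dots,3K=r$. Lemma S.5(a) gives the sizes $2,\dots,2K$. □

**Proof of Theorem 3.** Suppose first that $\mathbf h^T\boldsymbol\beta=0$. Then $y$ is constant on $I$, and $\mathbf A(\mathbf x^0+s\mathbf h)$ equals $s^2e\,\tilde{\mathbf h}\tilde{\mathbf h}^T$ plus an affine function of $s$. Move the mass on $I$ to its endpoints, keeping the mean of $s$. This strictly increases the second moment and proves the claim.

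Otherwise, parametrize $I$ as $\mathbf x^0+y\mathbf h$, with $\mathbf h^T\boldsymbol\beta=1$ and $\mathbf x^0\perp\boldsymbol\beta$. Define
$$\mathcal V=\operatorname{span}\big(\{\mathrm e^{ky}:0\le k\le2K\}\cup\{y\mathrm e^{ky}:1\le k\le2K-1\}\big),\qquad\Lambda=\partial(\partial-2K)\prod_{k=1}^{2K-1}(\partial-k)^2.$$
The space $\mathcal V$ is the kernel of $\Lambda$. By Lemma S.1(a), it is a Chebyshev space of dimension $4K$.

By Lemma S.2, the constant $1$ and all entries of $\mathbf A-y^2e\,\tilde{\mathbf h}\tilde{\mathbf h}^T$ belong to $\mathcal V/D$. For $1\le k\le2K-1$,
$$\Lambda(y^2\mathrm e^{ky})=2k(k-2K)\prod_{1\le l\le2K-1,\ l\ne k}(k-l)^2\ \mathrm e^{ky}<0.$$
Since $E$ has nonnegative coefficients, it follows that
$$\Lambda\{y^2E(\mathrm e^y)\}<0\quad\text{on }\mathbb R.\tag{S.3}$$

We claim that if a positive measure on $I$ has more than $2K$ support points, then $\int y^2e$ can be strictly increased while the integrals of all functions in $\mathcal V/D$ stay fixed.

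Take support points $y_1<y_3<\dots<y_{4K+1}$, and insert points $y_2,y_4,\dots,y_{4K}$ strictly between them. There is a nonzero vector $\boldsymbol\nu$ with $\sum\nu_iv(y_i)=0$ for all $v\in\mathcal V$. Its entries strictly alternate in sign, because all collocation determinants of a Chebyshev space at increasing points have the same sign. Normalize it so that $\nu_i<0$ for odd $i$.

Choose $v\in\mathcal V$ so that $\varphi=y^2E(\mathrm e^y)-v$ vanishes at $y_1,\dots,y_{4K}$. By (S.3) and Lemma S.1(b), $\varphi(y_{4K+1})<0$. Hence
$$\sum_i\nu_iy_i^2E(\mathrm e^{y_i})=\nu_{4K+1}\varphi(y_{4K+1})>0.$$
Add the mass $\epsilon\nu_iD(\mathrm e^{y_i})$ at each $y_i$. The negative masses fall on support points, so the measure stays positive for small $\epsilon>0$. This proves the claim.

Finally, consider the finitely supported positive measures on $I$ that agree with $\xi|_I$ on $\mathcal V/D$. They all have the same total mass. The convex hull of a compact moment curve is compact, so one of them maximizes $\int y^2e$. By the claim, it has at most $2K$ support points and a strictly larger value than $\xi|_I$. Substituting it for $\xi|_I$ gives $\xi'$. □

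**Proof of Remark 1.** In both models, $\mathbf A$ has the form (2.1) with $\mathbf c=\mathbf W\mathbf 1$ and $e=\mathbf 1^T\mathbf W\mathbf 1$. The preceding proof needs only a polynomial $D$ of degree at most $2K$, positive for $z>0$, such that the entries of $D\mathbf W$ lie in $\mathcal P$ and $De$ has nonnegative coefficients.

In the adjacent-categories model, $\pi_j=\alpha_jz^{j-1}/\sum_l\alpha_lz^{l-1}$ with constants $\alpha_j>0$, and $W_{st}=\gamma_s(1-\gamma_t)$ for $s\le t$. Take $D=(\sum_l\alpha_lz^{l-1})^2$.

In the continuation-ratio model, $\mathbf W$ is diagonal with entries $a_tz^t/\{(a_t+z)^2\prod_{s<t}(a_s+z)\}$. Take $D=\prod_t(a_t+z)^2$. □

**Proof of Theorem 4.** Since $\mathbf A(x)\to0$ as $|x|\to\infty$, the convex hull of $\{\mathbf A(x):x\in I\}\cup\{0\}$ is compact. A maximizer of the determinant over this set gives no weight to $0$, so a D-optimal design exists. By Corollary 1, it has at most $2K$ points.

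The average of two D-optimal designs is D-optimal, so their supports together have at most $2K$ points. The two designs have the same information matrix, and so they coincide by Lemma S.3. This proves (i).

For (ii), rescale to $\beta=1$ and note that $\sigma_*<2$. Lemma S.4 gives at least $2K$ support points and the stated limits. Part (i) gives at most $2K$. □

**Proof of Theorem 5.** Take $I=[0,1]$, $\beta=1$ and $\theta_t=2t$. Let $h_1,\dots,h_K$ be smooth positive functions on $I$. The intervals $[2t-1,2t]$ are disjoint. So for small $\epsilon>0$ there is a smooth $G$ satisfying Assumption 1 with
$$G(2t)=t/J,\qquad G'(2t-y)=\epsilon h_t(y)\quad(y\in I).$$
As $\epsilon\to0$, we have $\pi_j\to1/J$. Hence $\mathbf A/(J\epsilon^2)$ converges uniformly to the matrix $\mathbf A^h$ obtained from (2.1) with $u_t=2h_t^2$ and $b_t=h_{t-1}h_t$. The corresponding $\mathbf W$ is positive definite.

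First take $h_t=\mathrm e^{ty}$. Then $u_t=2\mathrm e^{2ty}$ and $b_t=\mathrm e^{(2t-1)y}$ for $2\le t\le K$, while $u_1=2\mathrm e^{2y}$. The $3K$ functions $u_t$, $b_t$, $yc_t$ and $y^2e$ are linearly independent. So there are points $y_1,\dots,y_{3K}\in I$ at which the matrices $\mathbf A^h(y_i)$ are independent. Their sum $\mathbf M$ is positive definite.

Choose a smooth $\chi:I\to(0,1]$ that equals $1$ exactly at these points, and put
$$\rho(y)^2=q\chi(y)/\operatorname{tr}\{\mathbf M^{-1}\mathbf A^h(y)\}.$$
Replace each $h_t$ by $\rho h_t$, which multiplies $\mathbf A^h$ by $\rho^2$. In the new limit model, the weights $\rho(y_i)^{-2}$ at the $y_i$ sum to one. They give the information matrix $\mathbf M$ and the sensitivity function $q\chi\le q$, so this design is D-optimal.

Any optimal probability measure in the limit model has information $\mathbf M$ and is supported where $\chi=1$. By independence, it equals this design. By uniform convergence, D-optimal designs for $G$ converge weakly to it as $\epsilon\to0$. For small $\epsilon$, each of them therefore has mass in each of $3K$ disjoint neighborhoods. □

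**Proof of Theorem 6.** Let $\boldsymbol\delta=(\theta_2-\theta_1,\dots,\theta_K-\theta_1)^T$ and $\mu_i=\theta_1-\mathbf x_i^T\boldsymbol\beta$. The linear map from $(\boldsymbol\beta,\boldsymbol\theta)$ to $(\boldsymbol\mu,\boldsymbol\delta)$ has determinant $\pm|\mathbf X_{\mathbf 1}|$. The linear predictors at $\mathbf x$ are $\boldsymbol\eta=\mu\mathbf 1+(0,\boldsymbol\delta^T)^T$, with $\mu=\sum\lambda_i\mu_i$.

Treat these variables as parameter increments, with $\mathbf W$ held fixed. The quadratic form of $\mathbf A(\mathbf x)$ is
$$\boldsymbol\eta^T\mathbf W\boldsymbol\eta=e(\mu+\boldsymbol\kappa^T\boldsymbol\delta)^2+\boldsymbol\delta^T\mathbf R\boldsymbol\delta.$$
In particular, $\mathbf R$ is positive definite. The further substitution $\nu_i=\mu_i+\boldsymbol\kappa_i^T\boldsymbol\delta$ has determinant one, and it turns the form into
$$e\Big(\sum\lambda_i\nu_i+\tilde{\boldsymbol\kappa}^T\boldsymbol\delta\Big)^2+\boldsymbol\delta^T\mathbf R\boldsymbol\delta.$$
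At $\mathbf x_i$, this is $e_i\nu_i^2+\boldsymbol\delta^T\mathbf R_i\boldsymbol\delta$. So $\mathbf M(\mathbf p)$ becomes $\operatorname{diag}(p_1e_1,\dots,p_{d+1}e_{d+1},\bar{\mathbf R})$.

This proves (5.1), and it shows that $\psi(\mathbf x)$ is the left side of (5.3). By (5.1), $\log|\mathbf M(\mathbf p)|$ is strictly concave, so $\mathbf p^*$ is unique. Equation (5.2) is the condition $\psi(\mathbf x_i)=q$, and (5.3) is the equivalence theorem. □

**Proof of Theorem 7.** The numbers $p_i\operatorname{tr}(\bar{\mathbf R}^{-1}\mathbf R_i)$ are positive and sum to $J-2$. So (5.2) gives both bounds.

With the gaps fixed, $\mathbf R_i=\mathbf R(\mu_i)$, and $\boldsymbol\mu$ ranges over all of $\mathbb R^{d+1}$. Since $0\le\mathbf R\le\tilde{\mathbf W}$, Assumption 2 gives $\mathbf R(\mu)\to0$ as $\mu\to-\infty$. Put $\mathbf R(-\infty)=0$.

Fix an allocation $\mathbf p$ with all $p_i>1/q$. For $\mathbf s$ in the closed probability simplex of $\mathbb R^{d+1}$, define
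$$T_i(\mathbf s)=\frac{p_i}{J-2}\operatorname{tr}\Big[\Big\{\sum_jp_j\mathbf R(\log s_j)\Big\}^{-1}\mathbf R(\log s_i)\Big].$$
Then $T$ is a continuous self-map of the simplex, and $T_i(\mathbf s)=0$ if and only if $s_i=0$. It sends each face into itself. On the boundary it is therefore linearly homotopic to the identity, so it has degree one and is onto.

Choose $\mathbf s$ with $T_i(\mathbf s)=(qp_i-1)/(J-2)$ for all $i$. Then all $s_i>0$, and (5.2) holds at $\mu_i=\log s_i$. Hence $\mathbf p^*=\mathbf p$ at these parameter values.

If $\mathbf p^*$ is uniform, then (5.2) gives $\operatorname{tr}\{(\sum_j\mathbf R_j)^{-1}(\mathbf R_1-\mathbf R_2)\}=0$. The left side is analytic in $\boldsymbol\mu$ and has a positive limit as $\mu_2\to-\infty$. Its zero set therefore has measure zero. □

**Proof of Theorem 8.** Let $\mathbf p_u$ be the uniform allocation. Take any positive allocation $\mathbf p$, and suppose without loss of generality that $p_1$ is its largest weight. Since $\bar{\mathbf R}\le p_1\sum_i\mathbf R_i$, formula (5.1) gives
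$$\frac{|\mathbf M(\mathbf p)|}{|\mathbf M(\mathbf p_u)|}\le(d+1)^qp_1^{J-1}p_2\cdots p_{d+1}\le(d+1)^q\frac{(J-1)^{J-1}}{q^q}=E_0^{-q}.$$
The first inequality is strict unless $\mathbf p=\mathbf p_u$. In that case the second is strict, because $J\ge3$. Taking $\mathbf p=\mathbf p^*$ proves the bound.

Now take any allocation $\mathbf p$, and let $p_i$ be its smallest weight. Let $\mathbf p^\circ$ have weight $(J-1)/q$ at $\mathbf x_i$ and weight $1/q$ elsewhere. Keep $\mu_i$ fixed, and let the other $\mu_j\to-\infty$. By (5.1),
$$\frac{|\mathbf M(\mathbf p)|}{|\mathbf M(\mathbf p^*)|}\le\frac{|\mathbf M(\mathbf p)|}{|\mathbf M(\mathbf p^\circ)|}\longrightarrow\frac{q^q}{(J-1)^{J-1}}\,p_i^{J-2}\prod_jp_j\le E_0^q.$$
The last inequality is strict unless $\mathbf p=\mathbf p_u$. This proves the remaining statements. □

## References

Ai, M., Ye, Z. and Yu, J. (2023). Locally D-optimal designs for hierarchical response experiments. *Statistica Sinica* **33**, 381–399.

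Bu, X., Majumdar, D. and Yang, J. (2020). D-optimal designs for multinomial logistic models. *Annals of Statistics* **48**, 983–1000.

Dang, H., Yu, J. and Sun, F. (to appear). D-optimal designs for ordinal response experiments. *Statistica Sinica*, doi:10.5705/ss.202025.0075.

Dette, H. and Melas, V. B. (2011). A note on the de la Garza phenomenon for locally optimal designs. *Annals of Statistics* **39**, 1266–1281.

Fan, S. K. and Chaloner, K. (2004). Optimal designs and limiting optimal designs for a trinomial response. *Journal of Statistical Planning and Inference* **126**, 347–360.

Fedorov, V. V. and Leonov, S. L. (2014). *Optimal Design for Nonlinear Response Models*. Chapman & Hall/CRC.

Ford, I., Torsney, B. and Wu, C. F. J. (1992). The use of a canonical form in the construction of locally optimal designs for non-linear problems. *Journal of the Royal Statistical Society, Series B* **54**, 569–583.

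Hao, S. and Yang, M. (2020). Support point of locally optimal designs for multinomial logistic regression models. *Journal of Statistical Planning and Inference* **209**, 144–159.

Huang, Y., Li, K., Mandal, A. and Yang, J. (2024). ForLion: A new algorithm for D-optimal designs under general parametric statistical models with mixed factors. arXiv:2309.09367.

Karlin, S. and Studden, W. J. (1966). *Tchebycheff Systems: With Applications in Analysis and Statistics*. Interscience.

Läärä, E. and Matthews, J. N. S. (1985). The equivalence of two models for ordinal data. *Biometrika* **72**, 206–207.

McCullagh, P. (1980). Regression models for ordinal data. *Journal of the Royal Statistical Society, Series B* **42**, 109–142.

Perevozskaya, I., Rosenberger, W. F. and Haines, L. M. (2003). Optimal design for the proportional odds model. *Canadian Journal of Statistics* **31**, 225–235.

Whitehead, J. (1993). Sample size calculations for ordered categorical data. *Statistics in Medicine* **12**, 2257–2271.

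Yang, J., Tong, L. and Mandal, A. (2017). D-optimal designs with ordered categorical data. *Statistica Sinica* **27**, 1879–1902. arXiv:1502.05990.

Yang, M. (2010). On the de la Garza phenomenon. *Annals of Statistics* **38**, 2499–2524.

Yang, M. and Stufken, J. (2009). Support points of locally optimal designs for nonlinear models with two parameters. *Annals of Statistics* **37**, 518–541.

Yang, M. and Stufken, J. (2012). Identifying locally optimal designs for nonlinear models: A simple extension with profound consequences. *Annals of Statistics* **40**, 1665–1681.
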